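# Stability and Multistability of Microring Combs: Nodal and rotating elliptic function solutions of the Lugiato–Lefever equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weak pump is known to lock and stabilize the dn wave in the Lugiato–Lefever equation (LLE). We treat all the other Jacobi elliptic waves, for both signs of dispersion, any number of pulses, and every modulus outside a discrete set. Only waves of zero momentum can survive. Suppose the phase step between neighbouring pulses is $2\pi$ times a fraction with lowest denominator $q\ge2$. A pump of strength $h$ then locks the wave exactly when the damping does not exceed a threshold, and we prove that this threshold has exact order $h^q$. Below it there are two locked combs. One is unstable, and the other is asymptotically stable whenever the unperturbed wave is spectrally stable. This gives stable cn and sn combs, stable rotating combs, and arbitrarily many coexisting stable combs with different speeds.

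## 1. Introduction

A Kerr microresonator turns one continuous-wave laser into a frequency comb. The value of that comb for metrology or spectroscopy depends on which waveform circulates and on whether it is stable. The standard model is the LLE [1]. For weak loss and pumping it is a perturbation of the nonlinear Schrödinger equation (NLSE), whose periodic travelling waves are given by Jacobi elliptic functions. We ask which of these waves the pump can sustain.

Sun, Askham and Kutz [2] used perturbation theory near the soliton limit to argue that the pump locks and stabilizes the dn wave. From simulations they concluded that cn and sn, whose neighbouring pulses differ in phase by $\pi$, are not stabilized. Hakkaev, Stanislavova and Stefanov proved the dn statement for one pulse and every modulus [3,4]. Bengel [5] treated the soliton, and Bengel and de Rijk [6] constructed stable trains of well-separated solitons. These combs are stationary, and to leading order their pulses share one phase. Small patterns near the constant state are treated in [7]. For normal dispersion, dark pulses were recently constructed under a spatially periodic pump [8]. That paper leaves their stability open, as well as the existence of soliton combs for a constant pump.

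Here we treat the rest of the elliptic family, including the waves with nontrivial phase. These waves have zero mean, so the first-order theory of [2,3] gives no locking. They lock at a higher order $q$, set by the phase step between pulses, and dn is the case $q=1$. Our main result, Theorem 1, gives the sharp threshold, the number of locked combs and their stability, for every $q\ge2$.

That a resonance of order $q$ is governed by the $q$-th power of the forcing is a classical idea [9]. So is the coexistence of many resonant attractors under weak damping [10]. The main difficulty is to show that the $q$-th order coefficient does not vanish. We compute it in the limit of widely separated grey solitons, by a matching argument in the spirit of Lin [11]. The limit problem is a chain with exponential interactions, as is familiar for soliton trains [12]. Analytic continuation through zero amplitude then carries the conclusion from normal to anomalous dispersion.

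Section 2 fixes the scaling, and Section 3 sets up the perturbation theory. Section 4 lists the elliptic waves, and Section 5 proves the main theorem. Section 6 gives two applications, and Section 7 concludes. The propositions are proved in the appendix.

## 2. Lugiato–Lefever equation

In the notation of [2], the LLE on the ring $x\in\mathbb R/2\pi\mathbb Z$ is
$$iu_t-\tfrac\beta2u_{xx}+|u|^2u-\alpha u=i\epsilon(F-u).$$
We rescale $t$ and $u$, conjugate if $\beta>0$, and multiply $u$ by a constant phase. This gives
$$iu_t=-u_{xx}+au-2\sigma|u|^2u-i\gamma u-h, \tag{1}$$
$$\sigma=-\operatorname{sign}\beta,\qquad a=-2\alpha/\beta,\qquad \gamma=2\epsilon/|\beta|,\qquad h=2\epsilon F/|\beta|^{3/2}.$$
Dispersion is anomalous for $\sigma=1$ and normal for $\sigma=-1$.

A *comb* is a solution $u=U(x-ct)$, so that
$$\mathcal E(U,c):=-U''+icU'+aU-2\sigma|U|^2U=i\gamma U+h. \tag{2}$$
We use the real inner product $\langle f,g\rangle=\operatorname{Re}\int f\bar g\,dx$ and the momentum $P(U)=\langle iU,U'\rangle$. For every $U$ and every complex constant $z$,
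$$\langle\mathcal E-i\gamma U-z,U'\rangle=-\gamma P(U),\qquad \langle\mathcal E-i\gamma U-z,iU\rangle=\operatorname{Im}\Big(\bar z\!\int U\Big)-\gamma\|U\|^2. \tag{3}$$
Every comb with $\gamma>0$ therefore has $P(U)=0$, and so does every limit of such combs.

In the moving frame, the linearization about a comb is $v_t=(A-\gamma)v$, where
$$A=-iL,\qquad Lv=-v''+icv'+av-4\sigma|U|^2v-2\sigma U^2\bar v .$$
A comb is *spectrally unstable* if $A-\gamma$ has an eigenvalue with positive real part. It is *asymptotically stable* if every solution starting $H^1$-close to it converges exponentially in $H^1$ to a translate of it. An NLSE wave ($\gamma=h=0$) is *spectrally stable* if the spectrum of $A$ is imaginary. All perturbations are $2\pi$-periodic.

## 3. Background: Perturbation Theory

The operator $L$ is symmetric, so $A$ is Hamiltonian even when $\gamma\neq0$. We use the following standard consequences.

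- The spectrum of $A$ is symmetric about both axes. In particular, simple imaginary eigenvalues stay imaginary under perturbation.
- Spectral subspaces of disjoint symmetric sets are orthogonal for both $\langle i\cdot,\cdot\rangle$ and $\langle L\cdot,\cdot\rangle$.
- The group $e^{tA}$ conserves $\langle Lv,v\rangle$.

Let $\varphi$ solve $\mathcal E(\varphi,c_0)=0$, with $P(\varphi)=0$ and $|\varphi|$ nonconstant. Consider the Lyapunov–Schmidt system
$$\begin{gathered}\mathcal E(U,c)-i\gamma U-z+\mu_1i\varphi+\mu_2\varphi'=0,\\ P(U)=0,\qquad \langle U-\varphi,i\varphi\rangle=\langle U-\varphi,\varphi'\rangle=0 .\end{gathered} \tag{4}$$
Let $\mathcal B$ be its derivative in $(U,c,\mu_1,\mu_2)\in H^2\times\mathbb R^3$ at $(\varphi,c_0,0,0)$, with $z=\gamma=0$. If $\mathcal B$ is invertible, (4) has a unique local solution, which is real analytic in $(z,\gamma)$. Along this solution put
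$$G(z,\gamma)=\operatorname{Im}\Big(\bar z\!\int U\Big)-\gamma\|U\|^2 .$$
Pairing (4) with $U'$ and $iU$ and using (3) gives
$$\mu_1\langle i\varphi,U'\rangle+\mu_2\langle\varphi',U'\rangle=0,\qquad \mu_1\langle i\varphi,iU\rangle+\mu_2\langle\varphi',iU\rangle=-G. \tag{5}$$
Hence $\mu_1=\mu_2=0$ exactly when $G=0$.

Any profile near the orbit $\{e^{i\theta}\varphi(\cdot+x_0)\}$ can be translated and rotated to satisfy the last two conditions of (4). So for $\gamma>0$, the combs near this orbit with speed near $c_0$ are exactly the translates of
$$e^{i\theta}U(he^{-i\theta},\gamma)\quad\text{with}\quad G(he^{-i\theta},\gamma)=0. \tag{6}$$

## 4. Jacobi Elliptic Functions for the NLSE

Let $K,E$ be the complete elliptic integrals of modulus $k\in(0,1)$, and let $k'^2=1-k^2$. Write a solution of $\mathcal E(\varphi,c)=0$ as $\sqrt\rho\,e^{i\Theta}$. Up to translation and the scaling $\varphi\mapsto B\varphi(Bx)$, the periodic solutions with nonconstant $\rho$ are [13,15]
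$$\begin{gathered}\rho=-\sigma(b+k^2\operatorname{sn}^2x),\qquad \Theta'=c/2+J/\rho,\\ J^2=Q(b):=b(b+k^2)(b+1),\qquad \omega:=c^2/4-a=3b+1+k^2 .\end{gathered} \tag{7}$$
Here $b\ge0$ if $\sigma=-1$, and $-1\le b\le-k^2$ if $\sigma=1$. The endpoints $b=0,-k^2,-1$ give sn, cn and dn. A wave with $N$ pulses on the ring has $B=NK/\pi$.

**Proposition 1.** *Fix $\sigma$, integers $N\ge2$ and $1\le p\le N/2$, and $k\in(0,1)$. Up to translation and constant phase, there is exactly one $N$-pulse wave $\varphi$ of modulus $k$ with*
$$P(\varphi)=0,\qquad\varphi(x+2\pi/N)=e^{i\delta}\varphi(x),\qquad\delta=2\pi p/N .$$
*The wave, its detuning $a$ and its speed $c_0$ are analytic in $k$. If $2p<N$, then $c_0<0$. If $2p=N$, then $c_0=0$ and $\varphi$ is a cn or sn wave. Every zero-momentum wave with $|\varphi|$ nonconstant is one of these, a mirror image of one, or a dn wave.*

Throughout,
$$q=N/\gcd(N,p)\ge2,\qquad r=N-p .$$
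When $2p=N$ we take $\varphi$ real and even.

### Small amplitude

The two signs of dispersion are joined at zero amplitude. Put $\varphi=|s|^{1/2}\psi$ with $\operatorname{sign}s=\sigma$, so that
$$\ell(-i\partial_x)\psi=2s|\psi|^2\psi,\qquad \ell(n)=n^2-cn+a,\qquad P(\psi)=0 .$$
We seek $\psi$ with real Fourier coefficients supported in $p+N\mathbb Z$, and fix the coefficient of $e^{ipx}$ to be $\sqrt r$. At $s=0$ there is the solution
$$\psi_0=\sqrt r\,e^{ipx}+\sqrt p\,e^{-irx},\qquad\ell(n)=(n-p)(n+r).$$
In the linearized problem, the equations for the modes $p$ and $-r$ determine $(a,c)$. The condition $P=0$ determines the coefficient of $e^{-irx}$, and $\ell$ is invertible on the other modes. The implicit function theorem gives a family $\psi_s$, analytic across $s=0$, with
$$\ell(p)=2s(r+2p)+O(s^2),\qquad\ell(-r)=2s(p+2r)+O(s^2). \tag{8}$$
Interpolating between these two values,
$$a=-pr+2s\,\frac{p^2+4pr+r^2}{N}+O(s^2),\qquad c_0=p-r+O(s). \tag{9}$$
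For $s\ne0$ this is the wave of Proposition 1. Its modulus $k(s)$ is continuous and tends to $0$ with $s$, because $\max|\varphi|^2-\min|\varphi|^2=(NKk/\pi)^2$.

## 5. Stability Analysis of the LLE

Fix $\sigma$, $N$ and $p$. We call a subset of $(0,1)$ *discrete* if it has no accumulation point in $[0,1)$.

### 5.1 Discrete spectrum

**Proposition 2.** *For $k$ outside a discrete set, the following hold at $U=\varphi$.*

1. *$\mathcal B$ is invertible.*
2. *There is a square $S$ centred at $0$, with no eigenvalue of $A$ on its boundary, inside which $0$ has algebraic multiplicity four and all other eigenvalues are simple. If $2p=N$, simplicity is meant separately among even and among odd functions.*
3. *The form $\langle Lv,v\rangle$ is $H^1$-coercive on the spectral subspace of the exterior of $S$. This persists under small changes of $(U,c)$.*

*Moreover, $\varphi$ is spectrally stable for small $k$.*

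### 5.2 The locking coefficient

The map $Tv=e^{-i\delta}v(\cdot+2\pi/N)$ fixes $\varphi$, commutes with $\mathcal E$, and sends the constant $z$ to $e^{-i\delta}z$. Uniqueness in (4) gives
$$U(e^{-i\delta}z,\gamma)=TU(z,\gamma).$$
Therefore the Taylor series of $c$, $\mu_1$, $\mu_2$, $\|U\|^2$ and $\bar z\int U$ contain only monomials $z^j\bar z^l$ with $j\equiv l\pmod q$.

Define the *locking coefficient* $C$ to be the coefficient of $\bar z^{q-1}$ in $\int U(z,0)\,dx$.

It can be found from a finite recursion. Let $U_j$ and $V_j$ be the coefficients of $\bar z^j$ in $U$ and $\bar U$ at $\gamma=0$. The series of $c$ and $\mu_{1,2}$ have no term $\bar z^j$ with $1\le j<q$. Hence $\mathsf U=\sum U_j\bar z^j$ and $\mathsf V=\sum V_j\bar z^j$ satisfy, modulo $\bar z^q$,
$$\begin{aligned}-\mathsf U''+ic_0\mathsf U'+a\mathsf U-2\sigma\mathsf U^2\mathsf V&=0, & U_j(x+2\pi/N)&=e^{i(j+1)\delta}U_j(x),\\ -\mathsf V''-ic_0\mathsf V'+a\mathsf V-2\sigma\mathsf V^2\mathsf U&=\bar z, & V_j(x+2\pi/N)&=e^{i(j-1)\delta}V_j(x),\end{aligned} \tag{10}$$
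with $(U_0,V_0)=(\varphi,\bar\varphi)$. If $\mathcal B$ is invertible, then $L$ is invertible on the orthogonal complement of the functions fixed by $T$. So (10) determines $(U_j,V_j)$ uniquely for $j<q$, and $C=\int U_{q-1}\,dx$.

**Proposition 3.** *For either sign $\sigma$ and all $N,p$, the coefficient $C$ is nonzero for $k$ outside a discrete set. If $q=2$, then*
$$C=2\sigma\int_0^1\!\!\int_0^{2\pi}\varphi^2\,(L_t^{-1}1)^2\,dx\,dt,\qquad L_t=-\partial_x^2+a-2\sigma(1+2t)\varphi^2, \tag{11}$$
*where $L_t$ is inverted on $2\pi/N$-periodic functions. This expression is nonzero for every $k$.*

We call $k$ *regular* if it avoids the discrete sets of Propositions 2 and 3.

### 5.3 Locking of the elliptic waves

**Theorem 1.** *Let $k$ be regular, and let $a$ be the detuning of $\varphi$. There are $h_0,\gamma_0>0$, a neighbourhood $\mathcal U\subset H^2\times\mathbb R$ of the set $\{(e^{i\theta}\varphi(\cdot+x_0),c_0)\}$, and a threshold*
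$$\gamma_*(h)=\frac{|C|}{\|\varphi\|^2}\,h^q\,\big(1+O(h^2)\big),\qquad C\neq0,$$
*such that the following hold for $0<h<h_0$ and $0<\gamma<\gamma_0$.*

**(a)** *Up to translation, $\mathcal U$ contains no comb if $\gamma>\gamma_*$, one if $\gamma=\gamma_*$, and two if $\gamma<\gamma_*$. They have the form $e^{i\theta}\varphi+O(h)$, with speed $c_0+O(h^2)$. If $2p=N$, they are even and stationary.*

**(b)** *If $\gamma<\gamma_*$, one of the two combs is spectrally unstable. The other is asymptotically stable if $\varphi$ is spectrally stable, and spectrally unstable otherwise.*

**(c)** *The wave $\varphi$ is spectrally stable in each of these cases:*
- *normal dispersion, with any $N$, $p$ and $k$;*
- *anomalous dispersion, with any $N$ and $p$, and $k$ small;*
- *anomalous dispersion, with $N=2$ and any $k\ne k_*$, where $k_*\approx0.909$ solves $K=2E$.*

*Proof of (a).* Put $z=he^{-i\theta}$. For $\gamma=0$, define along the solution of (4)
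$$W(\theta)=\int\Big(\tfrac12|U'|^2+\tfrac a2|U|^2-\tfrac\sigma2|U|^4\Big)dx-\langle z,U\rangle .$$
The constraints in (4) make $U_\theta$ orthogonal to $iU'$, $i\varphi$ and $\varphi'$. Therefore $W'(\theta)=\langle iz,U\rangle=G(z,0)$.

It follows that $G(z,0)$ has zero mean in $\theta$, so it contains no monomial $|z|^{2j}$. Every other monomial allowed in $\bar z\int U$ is either $\bar z^q$ or has degree at least $q+2$. Hence
$$G(z,0)=h^q\operatorname{Im}(Ce^{iq\theta})+O(h^{q+2}).$$
Also $G(z,\gamma)=G(z,0)-\gamma\big(\|\varphi\|^2+O(h^2+|\gamma|)\big)$. By the implicit function theorem, $G=0$ is equivalent to
$$\gamma=\Gamma(\theta,h)=h^q\Big(\frac{\operatorname{Im}(Ce^{iq\theta})}{\|\varphi\|^2}+O(h^2)\Big). \tag{12}$$
By analyticity, the remainder bound also holds for two $\theta$-derivatives.

The function $\Gamma$ has period $2\pi/q$ in $\theta$. Two angles give translates of one another in (6) exactly when they agree modulo $2\pi/q$. By (12), $\Gamma$ has one maximum and one minimum per period, and $\Gamma_\theta\neq0$ elsewhere. Setting $\gamma_*=\max_\theta\Gamma$ gives the count. For $0\le\gamma<\gamma_*$, the two roots $\theta_\pm(\gamma)$ are continuous in $\gamma$ and satisfy $\pm\Gamma_\theta>0$.

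The estimates on the profile and speed follow from analyticity and the symmetry in Section 5.2. If $2p=N$, the reflection $(U,c,\mu_1,\mu_2)\mapsto(U(-x),-c,\mu_1,-\mu_2)$ preserves (4). Uniqueness then gives $U$ even and $c=0$. ∎

### 5.4 Stability of the locked waves

*Proof of (b).* We remove the constant factor $e^{i\theta}$ and work with the solution $U$ of (4), for which $\mu_1=\mu_2=0$. Differentiating in $x$ gives $AU'=\gamma U'$.

Let $X_0$ be the spectral subspace of the four eigenvalues of $A$ near zero, and let $X_1$ be its spectral complement. By Hamiltonian symmetry these four eigenvalues are $\pm\gamma$ and $\pm\Lambda$, where $\Lambda^2$ is real and continuous in $\gamma$.

*Step 1: $\Lambda^2\ne\gamma^2$ for $0<\gamma<\gamma_*$.* Otherwise $\gamma$ is a multiple eigenvalue. Then there are $f\notin\operatorname{span}U'$ and $\dot c\in\mathbb R$ with
$$Lf-i\gamma f+\dot c\,iU'=0 .$$
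Linearizing the first identity in (3) gives $P'(U)f=0$.

After subtracting a multiple of $U'$, write $f=t\,iU+v$ with $v\perp i\varphi,\varphi'$. Since $(L-i\gamma)(iU)=iz=-z_\theta$, the vector $(v,\dot c,0,0)$ solves the linearization of (4) with forcing $tz_\theta$. It therefore equals $t\,\partial_\theta(U,c,\mu_1,\mu_2)$.

Now $t\ne0$, because $f\ne0$. So $\partial_\theta\mu_{1,2}=0$, and (5) gives $G_\theta=0$. This contradicts $\Gamma_\theta\neq0$.

*Step 2: at $\gamma=0$, $\Lambda^2$ has opposite signs at $\theta_+$ and $\theta_-$.* Consider the form $\langle L\cdot,\cdot\rangle$ on
$$Y=\{f:\langle iU',f\rangle=0\}/\operatorname{span}U' .$$
We have $Y=\operatorname{span}\{e\}\oplus Y'$, where $e=iU+U_\theta$ and $Y'=\{i\varphi,\varphi',iU'\}^\perp$. Differentiating (4) gives
$$Le=-c_\theta\,iU'-\mu_{1,\theta}\,i\varphi-\mu_{2,\theta}\,\varphi' .$$
So the splitting is $L$-orthogonal, and (5) gives $\langle Le,e\rangle=G_\theta$. This number is nonzero and has opposite signs at $\theta_\pm$.

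On $Y'$ the form is nondegenerate, because $\mathcal B$ is invertible, and it has the same Morse index as at $h=0$. Thus the form is nondegenerate on $Y$, and its indices at $\theta_\pm$ differ by one.

There is a second $L$-orthogonal splitting,
$$Y=Y_0\oplus X_1,\qquad Y_0=\{f\in X_0:\langle iU',f\rangle=0\}/\operatorname{span}U' .$$
On $X_1$ the form is nondegenerate, with the same index as at $h=0$. So the indices on $Y_0$ differ by one as well.

The space $Y_0$ is a symplectic plane, on which $A$ has eigenvalues $\pm\Lambda$. Hence $\Lambda^2<0$ when the index is $0$ or $2$, and $\Lambda^2>0$ when it is $1$. This proves Step 2.

*Step 3: the spectrum.* By Steps 1 and 2 and continuity, $\Lambda^2>\gamma^2$ along one branch and $\Lambda^2<\gamma^2$ along the other, for all $\gamma<\gamma_*$. On the first branch, $A-\gamma$ has the positive eigenvalue $|\Lambda|-\gamma$. On the second, its small eigenvalues are a simple zero, $-2\gamma$ and $-\gamma\pm\Lambda$, and the last three have negative real part.

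If $\varphi$ is not spectrally stable, $A$ keeps an eigenvalue whose real part is bounded below by a positive constant as $h\to0$. Both combs are then spectrally unstable.

If $\varphi$ is spectrally stable, the other eigenvalues in $S$ remain simple and imaginary. When $2p=N$ we argue in each parity class, which is allowed because $U$ is even and $c=0$. On the exterior subspace, $e^{tA}$ conserves a coercive form. So $e^{tA}$ is bounded on $X_1$ in $H^1$. On the second branch, $e^{t(A-\gamma)}$ therefore decays exponentially on the spectral complement of $U'$.

*Step 4: nonlinear stability.* In the moving frame, write $u=U(\cdot+y(t))+v$ with $v$ in that complement. Since $H^1$ is an algebra,
$$v_t+\dot y\,U'(\cdot+y)=(A-\gamma)v+O_{H^1}\big(|y|\,\|v\|_{H^1}+\|v\|_{H^1}^2\big).$$
Projection onto $U'$ shows that $\dot y$ obeys the same quadratic bound. Duhamel's formula and a continuity argument then give exponential decay of $v$ and $\dot y$ for small data. ∎

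*Proof of (c).* All elliptic solutions of the defocusing NLSE are spectrally stable against bounded perturbations [13]. After a Galilean transformation, this is the first case. The second case is part of Proposition 2. The cn wave is spectrally stable against $4K$-periodic perturbations for $k<k_*$ by [14], and for $k>k_*$ by [15, Theorem 3]. This is the third case. ∎

## 6. Applications

### 6.1 Nodal combs

In the variables of [2], and for fixed $\beta$, the condition $\gamma<\gamma_*$ reads $F>F_*$ with $F_*\sim\text{const}\cdot\epsilon^{1/q-1}$. For cn and sn,
$$F_*^2\sim\frac{\beta^2\|\varphi\|^2}{2|C|\,\epsilon},$$
with $C$ given by (11). The pump $\epsilon F_*$ still tends to zero. However, these combs are absent when $F$ stays bounded as $\epsilon\to0$, which is the scaling of [2,3].

Just above $F_*$, Theorem 1 gives, at every regular modulus, an asymptotically stable two-pulse cn comb ($k\ne k_*$) and stable sn combs with any even number of pulses. Their neighbouring pulses are in antiphase up to $O(h)$. So the conclusion of [2] that such pulse trains are not stabilized fails once the pump exceeds the threshold. For normal dispersion and regular $k$ near $1$, the theorem also gives stable rotating trains of grey solitons under a constant pump.

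As $k\to0$ we have $L_t^{-1}1\to-p^{-2}$, so the threshold constant $|C|/\|\varphi\|^2$ tends to $2/p^4$. This is the familiar four-wave-mixing threshold $\gamma=2|u_0|^2$ of the background $|u_0|=h/p^2$; see [16] for the corresponding tongues.

### 6.2 Coexisting combs

**Corollary 1.** *Fix either sign of dispersion and an integer $n\ge1$ with $d(n)$ positive divisors. Let $\sigma(a+n)>0$ be sufficiently small. There is $c_1>0$ such that, for small $h>0$ and $0<\gamma<c_1h^{n+1}$, equation (1) has at least $d(n)$ asymptotically stable combs with pairwise different speeds.*

*Proof.* Take a factorization $n=pr$ with $p\le r$. By (9), its small-amplitude family contains a wave with the given detuning $a$. Its modulus is small, so it is regular and the wave is spectrally stable. Since $q\le p+r\le n+1$, Theorem 1 gives a stable comb with speed close to $p-r$. The mirror image has speed close to $r-p$. The numbers $p-n/p$ are distinct as $p$ runs over the divisors of $n$. ∎

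## 7. Conclusions

The dn wave is the first member of a hierarchy. Outside a discrete set of moduli, every other zero-momentum elliptic wave is locked by a constant pump, with a threshold of exact order $h^q$. One locked branch inherits the spectral stability of the NLSE wave and turns it into asymptotic stability. On a fixed ring, the number of coexisting stable combs can be made arbitrarily large.

We have not located the exceptional moduli, and $h_0$ is not claimed to be uniform in $k$ or $N$. The stability statements concern perturbations on the ring, and they give no estimate of the basins of attraction.

## Appendix

### A. Proof of Proposition 1

If $J=0$, then $\varphi$ is $e^{icx/2}$ times a real function, and $P=0$ forces $c=0$. This gives dn, with $\delta=0$, and cn and sn, with $\delta=\pi$.

Otherwise, reflect so that $J>0$. Put $g=b+k^2\operatorname{sn}^2x$, let $[\,\cdot\,]$ denote the average over a period, and write $m=[g]=b+1-E/K$. Zero momentum means $c=-2J/[\rho]<0$. The phase advance over one period is then
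$$\Phi(b)=-2\sigma K\sqrt Q\,\big([g^{-1}]-m^{-1}\big).$$

We show that $\Phi$ is strictly monotone. With $Q'=dQ/db$,
$$g_x^2=4(g^3-\omega g^2+Q'g-Q),\qquad g_{xx}=6g^2-4\omega g+2Q' .$$
Averaging $(\log|g|)_{xx}$ gives $m=Q'[g^{-1}]-2Q[g^{-2}]$. Therefore
$$\Phi'(b)=-\frac{\sigma K\,D(b)}{\sqrt Q\,m^2},\qquad D=m^3-mQ'+2Q .$$

Write $Q=m^3+s_1m^2+s_2m+s_3$, with coefficients independent of $b$. Then $D=s_2m+2s_3$. Averaging $g_{xx}$ at the value of $b$ where $m=0$ gives $s_2=-3[g^2]<0$. Moreover,
$$D(-1)=-\frac EK\Big(\frac{E^2}{K^2}-k'^2\Big)<0,$$
because $E^2/(K^2k'^2)=[\operatorname{dn}^2][\operatorname{dn}^{-2}]>1$. Hence $D<0$ for all $b\ge-1$, and $\Phi'\ne0$.

At the cn and sn endpoints, $J\to0$ and $\rho$ behaves like $\rho_{\min}+J^2x^2/\rho_{\min}$ near its minimum. So $\Phi\to\pi$ there. As $b\to-1$ or $b\to\infty$, we have $\Phi\to0$.

For each $\sigma$, then, $\Phi$ is a bijection onto $(0,\pi)$ with nonzero derivative. Periodicity on the ring means $\Phi=2\pi p/N$. This determines $b$ uniquely, and $b$ is analytic in $k$. ∎

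### B. Proof of Proposition 2

For the small-amplitude family,
$$Lv=\ell(-i\partial_x)v-4s|\psi_s|^2v-2s\psi_s^2\bar v .$$

**Invertibility of $\mathcal B$.** Invertibility of $\mathcal B$ is equivalent to nondegeneracy of $L$ on $\{i\varphi,\varphi',i\varphi'\}^\perp$. At $s=0$, the kernel of $L$ is the complex span of $e^{ipx}$ and $e^{-irx}$. The operator $L$ preserves the two subspaces of functions with real and with imaginary Fourier coefficients.

On the imaginary subspace, the two small eigenvalues are exactly zero, with eigenvectors $i\psi_s$ and $\psi_s'$. On the real subspace, the reduced matrix is
$$-4s\begin{pmatrix}r&2\sqrt{pr}\\2\sqrt{pr}&p\end{pmatrix}+O(s^2).$$
The constraint $v\perp i\psi_s'$ leaves the direction $(\sqrt r,\sqrt p)+O(s)$. There the form equals $-4s(r^2+4pr+p^2)+O(s^2)$.

So $\mathcal B$ is invertible for small $s\neq0$. It is an analytic family of Fredholm operators of index zero in $k$. By the analytic Fredholm theorem, it is invertible outside a discrete set, and its inverse is meromorphic.

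**High frequencies.** The operator $A$ is a bounded perturbation of the normal operator $A_0=-i(-\partial_x^2+ic\partial_x)$. The eigenvalues of $A_0$ are $\pm i\big((n-c/2)^2-c^2/4\big)$ with $n\in\mathbb Z$.

For $c$ in a short interval, choose $t$ at distance at least $1/5$ from $\pm c/2+\mathbb Z$. Let $S_m$ be the square of half-side $(m+t)^2$. For large $m$, its boundary is at distance at least $m/6$ from the spectrum of $A_0$.

The two resolvents differ by $O(\operatorname{dist}^{-2})$ on $\partial S_m$. Integrating, the spectral projections of $A$ and $A_0$ for $S_m$ differ by $O(1/m)$ in $L^2$. On the exterior subspace of $A$ this gives
$$\langle Lv,v\rangle\ge\big((m+t)^2-O(1)\big)\|v\|^2 .$$
Together with $\langle Lv,v\rangle\ge\frac12\|v'\|^2-O(1)\|v\|^2$, this proves coercivity for large $m$, locally uniformly in $(U,c)$.

**Simplicity at small amplitude.** The generalized kernel of $A$ is symplectic and contains the isotropic plane spanned by $i\varphi$ and $\varphi'$. So it has dimension at least four. At $s=0$ the dimension is exactly four, and hence the same is true for small $s$.

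Put $\tilde n=2n-p+r$. By (8), the diagonal Fourier entries of $L$ are
$$\Omega_n=\frac{\tilde n^2-N^2}{4}-2s\tau_n+O(s^2),\qquad\tau_n=\frac N2+\frac{(r-p)\tilde n}{2N}.$$
At $s=0$ the eigenvalues of $A$ are $\pm i\Omega_n$. Nonzero eigenvalues can coincide in two ways:

- $\Omega_n=\Omega_l$ with $n\ne l$, which means $\tilde l=-\tilde n$;
- $\Omega_n=-\Omega_l$, which means $\tilde n^2+\tilde l^2=2N^2$.

In the first case, a first-order coupling through $|\psi_0|^2$ requires $\tilde n-\tilde l=\pm2N$. In the second, a coupling through $\psi_0^2$ requires $\tilde n+\tilde l\in\{0,\pm2N\}$. Either condition forces $|\tilde n|=N$, which is the zero eigenvalue. The first-order perturbation is therefore diagonal on every nonzero eigenspace.

In the first case, $\tau_n-\tau_l=(r-p)\tilde n/N$, which is nonzero if $p\ne r$. If $p=r$, the two modes combine into one even and one odd function. In the second case, $|\tilde n+\tilde l|\le2N$, so $\tau_n+\tau_l\ge N-(r-p)>0$.

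Thus every coincidence splits at first order [17], within each parity class if $p=r$. For fixed large $m$ and small $s\ne0$, the nonzero eigenvalues in $S_m$ are simple. Their first-order corrections are imaginary and distinct, so Hamiltonian symmetry keeps the eigenvalues on the imaginary axis. With coercivity outside $S_m$, this proves spectral stability for small $k$.

**Continuation in $k$.** On a short interval of $k$, let $\chi_m(\lambda)$ be the characteristic polynomial of $A$ inside $S_m$. Let $\Delta_m(k)$ be the discriminant of the polynomial $\lambda^{-3}\chi_m$. If $p=r$, take instead the product of the discriminants of $\lambda^{-1}\chi_m^{\rm even}$ and $\lambda^{-1}\chi_m^{\rm odd}$. Then $\Delta_m$ is analytic, and it is nonzero exactly when item 2 holds for $S_m$.

Let $\mathcal G$ be the set of $k$ for which the multiplicities of item 2 hold in the whole spectrum. On each short interval there are two possibilities. Either some $\Delta_m$ vanishes identically, and the interval misses $\mathcal G$. Or none does, and $\mathcal G$ contains all but countably many points of the interval. Overlapping intervals must be of the same kind.

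The discriminants are also analytic in $s$ near $0$, and none vanishes identically there, by the previous step. So $\mathcal G$ is nonempty. Since $(0,1)$ is connected, no $\Delta_m$ vanishes identically on any interval. Fixing one large $m$ on each interval leaves a discrete exceptional set. ∎

### C. Proof of Proposition 3

**The case $q=2$.** Here $\varphi$ is real, and $L$ acts as $L_1$ on real parts and as $L_0$ on imaginary parts. To first order,
$$U=\varphi+\operatorname{Re}z\;L_1^{-1}1+i\operatorname{Im}z\;L_0^{-1}1,\qquad\text{so}\qquad C=\tfrac12\int\big(L_1^{-1}1-L_0^{-1}1\big)\,dx .$$
The functions $\varphi\in\ker L_0$ and $\varphi'\in\ker L_1$ are $2\pi/N$-antiperiodic, with one zero per cell. By oscillation theory, $0$ lies strictly between the first two $2\pi/N$-periodic eigenvalues of $L_0$, and likewise for $L_1$.

Eigenvalues are monotone in $t$, so the same holds for every $L_t$. Differentiating $\int L_t^{-1}1\,dx$ in $t$ gives (11).

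**The case $q\ge3$, $\sigma=-1$, $k\to1$.** We use the units of (7), in which the period of $\rho$ is $2K$. As $k\to1$,
$$\Phi(b)\to\int_{\mathbb R}\frac{\sqrt b\,\operatorname{sech}^2x}{b+\tanh^2x}\,dx-\frac{2\sqrt b}{1+b}=\Xi-\sin\Xi,\qquad\Xi=2\arctan b^{-1/2}.$$
Since $\delta\in(0,\pi)$ and $\Phi$ is monotone, $b(k)$ tends to some $b_\infty\in(0,\infty)$.

Put $\mathsf U=Re^{i\Theta}$, $\mathsf V=Re^{-i\Theta}$ and $\bar z=2\kappa\zeta$, where $\kappa>0$ is chosen below. The equations (10) become
$$R''=-\mathcal V_R(R,J)-\kappa\zeta e^{i\Theta},\qquad J'=-i\kappa\zeta Re^{i\Theta},\qquad\Theta'=\frac{c_0}2+\frac J{R^2}, \tag{13}$$
$$\mathcal V(R,J)=\frac{J^2}{2R^2}+\frac{\omega R^2}2-\frac{R^4}2 .$$
All unknowns are now complex.

Let $J_0$ be the value of $J$ for $\varphi$. For $J$ near $J_0$, the potential has a nondegenerate maximum $R_*(J)$, close to $\sqrt{b+1}$. Write $R_*=R_*(J_0)$ and $\lambda^2=-\mathcal V_{RR}(R_*,J_0)$, and define
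$$I=\tfrac12R'^2+\mathcal V(R,J)-\mathcal V(R_*(J),J).$$

For $\zeta=0$ and $J=J_0$ there is an even homoclinic solution
$$R_h=R_*-A_he^{-\lambda|x|}+O(e^{-2\lambda|x|}).$$
Its phase is $\Theta_h=\nu x+\vartheta(x)$, where
$$\nu=\frac{c_0}2+\frac{J_0}{R_*^2},\qquad\vartheta'=J_0(R_h^{-2}-R_*^{-2}),\qquad\vartheta(0)=0 .$$
Put $u_h=R_he^{i\vartheta}$ and $\vartheta_*=\vartheta(+\infty)$. Comparison with $\rho=b+\tanh^2x$ shows that, as $k\to1$,
$$\lambda=2+O(k'^2),\qquad A_h^2\to\frac4{b_\infty+1},\qquad\nu\to0,\qquad\vartheta_*\to\arctan b_\infty^{-1/2}\in(0,\tfrac\pi2).$$
We choose $\kappa=e^{-2\lambda K}$. Near the saddle we use coordinates $\xi_s,\xi_u$ given by
$$R-R_*=-(\xi_s+\xi_u),\qquad R'=\lambda(\xi_s-\xi_u).$$

For a parameter $y=(y_1,y_2,y_3,y_4)$, let $Z$ be the solution of (13) with $R(0)$ near $R_h(0)$ and
$$R'(0)=0,\qquad I(0)=-2\lambda^2A_h^2\kappa\,y_2,\qquad J(0)=J_0+K^2\kappa\,y_3,\qquad\Theta(0)=\nu y_1+\kappa^{1/4}y_4 .$$
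We let $(y,\zeta)$ range over a small fixed complex polydisc centred at $y=(0,1,0,0)$, $\zeta=0$.

The wave $\varphi$ corresponds to $\zeta=0$ and $y=y^0:=(0,y_2^0,0,0)$, and $y_2^0\to1$. Indeed, (7) gives $I\sim-k'^4/(8(b+1))$ for $\varphi$, and $k'^4\sim256\,e^{-4K}\sim256\,\kappa$.

For the shifted solution $Z(x-y_1)$ on $[-K,K]$, define the rescaled boundary values and the mean,
$$\Psi_\pm(y,\zeta)=\Big(\frac{\xi_s}{A_h\kappa^{1/2}},\ \frac{\xi_u}{A_h\kappa^{1/2}},\ \frac{J-J_0}{K^2\kappa},\ \frac{\Theta\mp\delta/2}{\kappa^{1/4}}\Big)\Big|_{x=\pm K},\qquad\mathcal I(y,\zeta)=\int_{-K}^KRe^{i\Theta}dx .$$

**Lemma 1.** *For $k$ near $1$ these functions are holomorphic on the polydisc. As $k\to1$, uniformly there,*
$$\begin{aligned}\Psi_+&\to\big(e^{2y_1},\ (y_2+m_+\zeta)e^{-2y_1},\ y_3,\ y_4\big),\\ \Psi_-&\to\big((y_2+m_-\zeta)e^{2y_1},\ e^{-2y_1},\ y_3,\ y_4\big),\\ \mathcal I(y,\zeta)-\mathcal I(y^0,0)&\to m_0y_1,\end{aligned}$$
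*with constants $m_+\ne m_-$ and $m_0\neq0$.*

*Proof.* We work on the rectangle $|\operatorname{Re}x|\le K+\varepsilon_0$, $|\operatorname{Im}x|\le\varepsilon_0$, with $|y_1|<\varepsilon_0$. Here $\varepsilon_0$ is so small that $R_h$ is holomorphic and bounded away from zero on the rectangle, uniformly in $k$. We integrate along the real axis and then vertically.

Let $D=(R-R_h,R'-R_h')$ for the solution $Z$. As long as $D$ and $\Theta-\Theta_h$ stay small, $J=J(0)+O(K\kappa)$ and
$$D'=\big(M+O(e^{-\lambda|x|})\big)D+O(|D|^2+K^2\kappa).$$
Here $M$ is the linearization at the saddle, with eigenvalues $\pm\lambda$. The propagator of the linear part is $O(e^{\lambda|x-x'|})$, and $D(0)=O(K^2\kappa)$. A continuity argument gives, on the whole rectangle,
$$D=O(K^2\kappa e^{\lambda|x|})=O(K^2\kappa^{1/2}),\qquad\Theta=\Theta_h+\Theta(0)+O(K^2\kappa^{1/2}). \tag{14}$$
This gives holomorphy and the third components of $\Psi_\pm$. It also gives the fourth components, because (14) applied to $\varphi$ shows $\delta/2=\nu K+\vartheta_*+O(K^2\kappa^{1/2})$.

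Inserting (14) into the equation for $D$ gives $D'=MD+O(K^4\kappa)$. So the $\xi_s$-component of $D$ is $O(K^4\kappa)$ for $\operatorname{Re}x\ge0$, and its $\xi_u$-component is $O(K^4\kappa)$ for $\operatorname{Re}x\le0$. Hence
$$\xi_s(K-y_1)=A_h\kappa^{1/2}e^{\lambda y_1}+O(K^4\kappa),\qquad\xi_u(-K-y_1)=A_h\kappa^{1/2}e^{-\lambda y_1}+O(K^4\kappa). \tag{15}$$

The two remaining components come from $I$. By (13) and (14),
$$I'=-\kappa\zeta e^{i\Theta}\big[R'+iRJ(R^{-2}-R_*(J)^{-2})\big]=-\kappa\zeta\,e^{i(\Theta(0)+\nu x)}u_h'+O(K^2\kappa^{3/2}).$$
Since $u_h'$ decays exponentially and $\nu,\Theta(0)\to0$,
$$\frac{I(\pm K-y_1)}{-2\lambda^2A_h^2\kappa}\to y_2+m_\pm\zeta,\qquad m_\pm=\lim_{k\to1}\frac{R_*e^{\pm i\vartheta_*}-R_h(0)}{2\lambda^2A_h^2}.$$
These two constants differ, because $\sin\vartheta_*$ has a positive limit. At both endpoints, $I=-2\lambda^2\xi_s\xi_u+O(K^6\kappa^{3/2})$. Dividing by (15) gives the remaining components.

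Finally, (14) shows that the integrand of $\mathcal I$ is $e^{i\nu x}u_h(x-y_1)+O(\kappa^{1/4})$. The integral of the error tends to zero. The $y_1$-derivative of the integral of the main term is
$$-\int_{-K}^Ke^{i\nu x}u_h'(x-y_1)\,dx\ \to\ m_0:=-2i\lim_{k\to1}R_*\sin\vartheta_*\neq0. \qquad∎$$

Put $w=e^{i\delta}$, a primitive $q$-th root of unity. The boundary conditions in (10) hold if we find a polynomial $y(\zeta)$ with $y(0)=y^0$ and
$$\Psi_+(y(\zeta),\zeta)=\Psi_-(y(w\zeta),w\zeta)\pmod{\zeta^q}. \tag{16}$$
At order zero, (16) holds because $\varphi$ has phase step $\delta$. At order $\zeta^n$, it is a linear system for the $n$-th coefficient of $y$, with matrix $\partial_y\Psi_+-w^n\partial_y\Psi_-$.

By Lemma 1 and Cauchy's estimates, all Taylor coefficients of $\Psi_\pm$ converge as $k\to1$. The determinant of the matrix tends to $2(1-w^n)^4$, which is nonzero for $1\le n<q$. So (16) is solvable for $k$ near $1$, and its solution converges coefficientwise to the solution of the limit problem.

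In the limit problem $y_3=y_4=0$. Modulo $\zeta^q$, the function $f(\zeta)=e^{2y_1(\zeta)-2y_1(w\zeta)}$ satisfies
$$f(\zeta)=y_2(\zeta)+m_+\zeta=y_2(w\zeta)+m_-w\zeta .$$
Hence $f(w\zeta)-f(\zeta)=(m_+-m_-)w\zeta$, so
$$f=1+f_1\zeta,\qquad f_1=\frac{(m_+-m_-)w}{w-1}\ne0 .$$
Taking logarithms, the coefficient of $\zeta^{q-1}$ in $y_1$ is
$$\frac{(-1)^qf_1^{\,q-1}}{2(q-1)(1-w^{q-1})}\neq0 .$$
By Lemma 1, the coefficient of $\zeta^{q-1}$ in $\mathcal I(y(\zeta),\zeta)$ tends to $m_0$ times this number.

The function $U_{q-1}$ has the period of one cell, and the solution of (10) is unique wherever $\mathcal B$ is invertible. So $C$ is a positive multiple of that coefficient, and $C\ne0$ for all such $k$ near $1$.

**All moduli and both signs.** The coefficient $C$ is meromorphic in $k$, because $\mathcal B^{-1}$ is. For $\sigma=-1$ we have just shown that it is not identically zero.

On the small-amplitude family, rescaling (10) gives
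$$C=|s|^{(2-q)/2}\,\tilde C(s),$$
where $\tilde C(s)$ is defined by (10) with $\sigma$ replaced by $s$ and $\varphi$ by $\psi_s$. At $s=0$, the symbols $(n-p)(n+r)$ and $(n+p)(n-r)$ do not vanish on the Fourier modes allowed for $U_j$ and $V_j$ with $1\le j<q$. So $\tilde C$ is analytic across $s=0$.

The values $k(s)$ with $s<0$ fill an interval, so $\tilde C\not\equiv0$. Therefore $\tilde C(s)\ne0$ for all small $s\ne0$ of either sign. For both $\sigma$, then, $C$ is meromorphic in $k$ and nonzero for small $k$, and its zeros form a discrete set. ∎
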